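\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbb{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LA}{\mathcal{A}}
\newcommand{\LD}{\mathcal{D}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\LG}{\mathcal{G}}
\newcommand{\LM}{\mathcal{M}}
\newcommand{\LW}{\mathcal{W}}
\newcommand{\LX}{\mathcal{X}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CLE}{\mathrm{CLE}}
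\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\lra}{\leftrightarrow}

\begin{document}

\title{A short proof of the convergence of FK-Ising interfaces\\ conditional on a one-arm event}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng and Wu proved that critical FK-Ising interfaces in a polygon, conditioned on a one-arm event, converge to Loewner chains whose partition function solves the radial BPZ equations. We give a shorter proof. One application of the FKG inequality replaces both the SLE moment estimates and the tightness argument, and also yields continuity of the partition function. Smoothness then follows from the maximum principle, because the BPZ operators add up to an elliptic operator.
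\end{abstract}

\section{Introduction}

Schramm's SLE~\cite{Sch00} describes the scaling limit of a critical interface between two boundary points. With $2N$ marked boundary points and one marked interior point, the natural candidates are radial Loewner chains whose drift is a logarithmic derivative of a partition function $\LZ$ on
\[
\LX=\{\theta\in\R^{2N}:\theta_1<\cdots<\theta_{2N}<\theta_1+2\pi\}.
\]
Dub\'edat's commutation relation~\cite{Dub07} forces $\LZ$ to satisfy the radial BPZ equations $\LD_j\LZ=0$ for $1\le j\le 2N$, where
\begin{equation}\label{eq:BPZ}
\LD_j=\frac{\kappa}{2}\partial_j^2+\sum_{\ell\ne j}\left(\cot\Big(\frac{\theta_\ell-\theta_j}{2}\Big)\partial_\ell-\frac{h}{2\sin^2((\theta_\ell-\theta_j)/2)}\right)-\aleph,
\qquad h=\frac{6-\kappa}{2\kappa},
\end{equation}
and $\aleph$ is a constant. Solutions are studied in~\cite{KWW24} for two marked points, and in~\cite{Zha25,HW26} for more.

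Feng and Wu~\cite{FW24} showed that a positive solution arises from the FK-Ising model conditioned on a one-arm event. The purpose of this article is to give a simpler proof of their theorem. Throughout,
\[
\kappa=\frac{16}{3},\qquad \tilde h=\frac{(6-\kappa)(\kappa-2)}{8\kappa},\qquad \aleph=\tilde h-\frac18=\frac{16-\kappa^2}{32\kappa}.
\]
We write $\U$ for the unit disc, $\CR(D;z)$ for the conformal radius at $z$ of the component of $D$ containing $z$, and $\mu[f]$ for $\int f\,\ud\mu$.

\subsection{FK-Ising model}

Let $\Omega\subsetneq\C$ be simply connected with locally connected boundary. Mark distinct boundary points $x_1,\ldots,x_{2N}$ in counterclockwise order, with indices modulo $2N$, and a point $z\in\Omega$. Let $\varphi:\Omega\to\U$ be conformal with $\varphi(z)=0$, and write $\varphi(x_j)=e^{\ii\theta_j}$ with $\theta\in\LX$.

Let $(\Omega^\delta;x_1^\delta,\ldots,x_{2N}^\delta;z^\delta)$ be discrete polygons on $\delta\Z^2$ which converge to $(\Omega;x_1,\ldots,x_{2N};z)$ in the close-Carath\'eodory sense~\cite[Definition~3.2]{FW24}, along some sequence $\delta\to0$. In particular $z^\delta\to z$, and there are conformal maps $\varphi_\delta:\Omega^\delta\to\U$ such that $\varphi_\delta(z^\delta)=0$, $\varphi_\delta(x_j^\delta)\to\varphi(x_j)$, and $\varphi_\delta^{-1}\to\varphi^{-1}$ locally uniformly. The rest of that definition is needed only to quote Proposition~\ref{prop:uncond}.

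Let $\PP^\delta$ be the random-cluster measure on $\Omega^\delta$ with $q=2$ and $p=\sqrt2/(1+\sqrt2)$, where each arc $(x^\delta_{2k-1}x^\delta_{2k})$ is wired separately and the other arcs are free. Its loop representation contains $N$ interfaces, which join the marked points in pairs. We call this collection $\bet^\delta$, and we write $\eta_j^\delta$ for the interface started from $x_j^\delta$. The one-arm event is
\[
\LA^\delta=\{z^\delta\text{ is joined by an open path to one of the wired arcs}\}.
\]
Curves are mapped to $\overline\U$ and compared there in the uniform metric modulo reparameterization.\footnote{Discrete curves are mapped by $\varphi_\delta$. One may equally well view them in $\Omega$. For close approximations the unconditioned curves converge jointly with their images~\cite{Kar18}, and the test function in Proposition~\ref{prop:cond} may then depend on both, with no change in the proof.}

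\begin{theorem}[{\cite[Theorem~1.2]{FW24}}]\label{thm:main}
The function $\LG$ of Definition~\ref{def:G} is finite, positive and smooth on $\LX$, and $\LD_j\LG=0$ for all $j$. Conditionally on $\LA^\delta$, the interface $\eta_j^\delta$ converges in law. Until $\varphi(x_{j-1})$ or $\varphi(x_{j+1})$ is disconnected from the origin, the image of the limit under $\varphi$ is the radial Loewner chain driven by $\xi=\Theta^j$, where $\Theta_0=\theta$ and
\begin{equation}\label{eq:SDE}
\ud\xi_t=\sqrt\kappa\,\ud B_t+\kappa(\partial_j\log\LG)(\Theta_t)\,\ud t,\qquad
\ud\Theta^\ell_t=\cot\big((\Theta^\ell_t-\xi_t)/2\big)\,\ud t\quad(\ell\neq j).
\end{equation}
\end{theorem}

\subsection{The partition function}

Let $\alpha$ be a planar pairing of $\{1,\ldots,2N\}$. The global multiple $\SLE_\kappa$, denoted $\QQ_\alpha^\theta$, is the unique law on $N$ non-crossing curves in $\overline\U$, joining the points $e^{\ii\theta_j}$ according to $\alpha$, under which each curve given the others is a chordal $\SLE_\kappa$ in the domain left to it~\cite{BPW21}. Let $\LZ_\alpha(\theta)$ be the pure partition function of the polygon $(\U;e^{\ii\theta_1},\ldots,e^{\ii\theta_{2N}})$; it is positive and smooth~\cite[Section~6]{Wu20}. Put $\LM_\alpha=2^{k/2}$, where $k$ is the number of loops obtained by gluing $\alpha$ to the pairing $\{\{1,2\},\ldots,\{2N-1,2N\}\}$. We work with the finite measure
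\[
\nu_\theta=\sum_\alpha\LM_\alpha\LZ_\alpha(\theta)\,\QQ_\alpha^\theta,\qquad\text{of total mass}\quad\LF(\theta)=\sum_\alpha\LM_\alpha\LZ_\alpha(\theta).
\]

Each curve of a collection $\bet$ joins a point of even index to a point of odd index. Orient it in that direction and add the counterclockwise arcs from $e^{\ii\theta_{2k-1}}$ to $e^{\ii\theta_{2k}}$. The result is a union of closed curves, which we call the \emph{wired cycle} of $\bet$. Let $\LW$ be the event that this cycle avoids the origin and has nonzero winding number around it. In words, the origin lies on the wired side of the curves.\footnote{In~\cite[Definition~2.7]{FW24} this event is introduced as the continuum version of the lattice event, and is described by the side on which the origin lies with respect to the curves bounding its component. When curves touch, we read ``bounding'' as for the disjoint curves which approximate them: a curve separated from the origin by another curve does not count. The winding number expresses this.}

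\begin{definition}[{\cite[Definitions~2.7 and~3.9]{FW24}}]\label{def:G}
Set
\[
Y(\bet)=\one_{\LW}\,\CR(\U\setminus\bet;0)^{-1/8},\qquad \LG(\theta)=\nu_\theta[Y]\in[0,\infty].
\]
\end{definition}

This is the function denoted $\LG^{(1/8)}$ in~\cite{FW24}. The continuum part of our proof is the following statement.

\begin{proposition}\label{prop:BPZ}
Suppose that $\LG$ is finite and continuous on $\LX$. Then it is smooth and positive, and $\LD_j\LG=0$ for all $j$. Under the probability measure $Y\nu_\theta/\LG(\theta)$, the curve started from $e^{\ii\theta_j}$ is driven by~\eqref{eq:SDE} up to the disconnection time in Theorem~\ref{thm:main}.
\end{proposition}

\subsection{Strategy and relation to earlier work}

The hypothesis of Proposition~\ref{prop:BPZ} will come from the lattice. A \emph{lattice domain} is a bounded simply connected domain $D$ whose boundary consists of edges of $\delta\Z^2$. For a vertex $v\in D$, let $\pi^\delta(D,v)$ be the probability that $v\lra\partial D$ in the FK-Ising model on $D$ with wired boundary. Fix lattice domains $\U^\delta$ converging to $\U$.

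\begin{lemma}\label{lem:ratio}
If lattice domains $(D^\delta,z^\delta)$ converge to $(D,z)$ in the Carath\'eodory sense, where $D\subsetneq\C$, then
\[
\pi^\delta(D^\delta,z^\delta)/\pi^\delta(\U^\delta,0)\longrightarrow\CR(D;z)^{-1/8}.
\]
\end{lemma}

We share our starting point with~\cite{FW24}. The unconditioned interfaces are known to converge, and by Lemma~\ref{lem:ratio} the conditioning should weight their limit by $Y$. The work lies in justifying this and in analysing the weighted law. We simplify it in three places.

\begin{itemize}
\item \emph{Integrability and tightness.} In~\cite{FW24}, finiteness of $\LG$ is derived from a hypergeometric equation for the conformal radius of one SLE, the cascade relation, and the power-law bound on $\LZ_\alpha$. Tightness under the conditioning is a separate step. Interfaces passing near $z$ are then discarded using FKG and strong RSW estimates. We observe that this last step, written as a bound relative to $\PP^\delta[\LA^\delta]$, makes the other two unnecessary; see~\eqref{eq:FKG}. It needs only circuits in annuli.

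\item \emph{Smoothness.} Each $\LD_j$ is degenerate, so~\cite{FW24} passes through distributional solutions and H\"ormander's hypoellipticity; see~\cite{Dub15,KV26} for general results of this kind. We use all $2N$ curves together. The principal part of $\sum_j\LD_j$ is a Laplacian, so it suffices to compare $\LG$ with the solution of a classical Dirichlet problem. Ellipticity of the summed chordal equations was exploited by Flores and Kleban~\cite{FK15}, and a Dirichlet problem for a single hypoelliptic operator appears in~\cite{Dub15}. Touching by test functions is the usual device for viscosity solutions~\cite{CIL92}.

\item \emph{The one-arm ratio.} As noted in~\cite{FW24}, Lemma~\ref{lem:ratio} follows from the magnetization asymptotics of~\cite{CHI15}; a reader who accepts these can skip our appendix. A second proof in~\cite{FW24}, in the manner of~\cite{Cam24,CF24}, combines convergence to CLE with a coupling, the one-arm exponent, a Ces\`aro argument and a boundary three-arm exponent. We also start from CLE, but we measure the distance to the boundary cluster by conformal radius. The exponent and the covariance can then be read off together from the exact law in~\cite{SSW09}. In place of the coupling we prove a short contraction estimate, a variant of Kesten's ratio limit argument~\cite{Kes86} (see also~\cite{GPS13}).
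\end{itemize}

No result of~\cite{FW24} is used below. That paper also constructs solutions for other values of $\kappa$ and $\aleph$ \cite[Proposition~1.4]{FW24}. Theorem~\ref{thm:main} does not need them, and we do not treat them.

\paragraph{Outline.}
Section~\ref{sec:SLE} contains the proof of Proposition~\ref{prop:BPZ}, and Section~\ref{sec:FK} that of Theorem~\ref{thm:main}. Lemma~\ref{lem:ratio} is proved in Appendix~\ref{app:ratio}.

\section{Global multiple SLEs and proof of Proposition~\ref{prop:BPZ}}\label{sec:SLE}

We recall the Loewner description of $\QQ_\alpha^\theta$ in Section~\ref{sec:preSLE}. In Section~\ref{sec:proofBPZ} we turn it into a mean value property of $\LG$, from which the proposition follows.

\subsection{Preliminaries on global multiple SLEs}\label{sec:preSLE}

\paragraph{Radial Loewner chain.}
Fix $j$ and let $\eta_j$ be the curve started from $e^{\ii\theta_j}$. Let $g_t$ map the component of the origin in $\U\setminus\eta_j[0,t]$ onto $\U$, with $g_t(0)=0$ and $g_t'(0)=e^t$. Let $\xi$ be the driving function and write $g_t(e^{\ii x})=e^{\ii\phi_t(x)}$, with $\phi_0(x)=x$. Then
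\[
\partial_t\phi_t(x)=\cot\frac{\phi_t(x)-\xi_t}{2},\qquad
\partial_t\log\phi_t'(x)=-\frac{1}{2\sin^2((\phi_t(x)-\xi_t)/2)}.
\]
Put $\Theta^j_t=\xi_t$ and $\Theta_t^\ell=\phi_t(\theta_\ell)$ for $\ell\ne j$. The disconnection time in Theorem~\ref{thm:main} is the exit time $T$ of $\Theta$ from $\LX$. Call a stopping time $\tau$ \emph{local} if it is bounded and $\Theta$ stays in a deterministic compact subset of $\LX$ up to time $\tau$. There are local stopping times increasing to $T$.

Let $\mathbf E_j$ denote expectation for radial $\SLE_\kappa$, that is, for $\xi=\theta_j+\sqrt\kappa B$. Set
\[
w_t=e^{-\aleph t}\prod_{\ell\ne j}\phi_t'(\theta_\ell)^h .
\]
For a $C^2$ function $v$, It\^o's formula reads
\begin{equation}\label{eq:Ito}
\ud\big(w_tv(\Theta_t)\big)=w_t\,\LD_jv(\Theta_t)\,\ud t+\sqrt\kappa\,w_t\,\partial_jv(\Theta_t)\,\ud B_t.
\end{equation}

\paragraph{Global multiple SLE.}
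Under $\QQ_\alpha^\theta$ the curves almost surely avoid the origin, and the following standard facts hold for every $j$ and every local $\tau$.
\begin{itemize}
\item[(a)] The law of $\eta_j[0,\tau]$ is that of radial $\SLE_\kappa$ weighted by
$e^{-\tilde h\tau}\prod_{\ell\ne j}\phi_\tau'(\theta_\ell)^h\,\LZ_\alpha(\Theta_\tau)/\LZ_\alpha(\theta)$.
\item[(b)] Given $\eta_j[0,\tau]$, the image $\tilde\bet$ under $g_\tau$ of the rest of $\bet$ has law $\QQ_\alpha^{\Theta_\tau}$.
\end{itemize}
Fact (a) is the marginal law from~\cite[Section~6]{Wu20}, written in radial coordinates by~\cite{SW05}. Fact (b) is the domain Markov property. It follows from uniqueness, since $\tilde\bet$ inherits the property that defines the global multiple SLE.

\subsection{Proof of Proposition~\ref{prop:BPZ}}\label{sec:proofBPZ}

\begin{lemma}\label{lem:mean}
For every $j$, every local $\tau$ and every measurable function $\Psi\ge0$ of $\eta_j[0,\tau]$,
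\begin{equation}\label{eq:mean}
\nu_\theta[\Psi Y]=\mathbf E_j\big[\Psi\,w_\tau\,\LG(\Theta_\tau)\big].
\end{equation}
\end{lemma}

\begin{proof}
The map $g_\tau$ multiplies the conformal radius by $e^\tau$. It also preserves $\LW$. Indeed, $g_\tau^{-1}$ preserves winding numbers around $0$, and the wired cycle of $\bet$ differs from the preimage of that of $\tilde\bet$ by one closed curve. This curve lies in the union of $\eta_j[0,\tau]$ and the wired arc at $e^{\ii\theta_j}$, which does not separate $0$ from $\infty$ because $\tau<T$.

Hence $Y(\bet)=e^{\tau/8}Y(\tilde\bet)$. Using (b), then (a), and $\aleph=\tilde h-1/8$, we get
\[
\LZ_\alpha(\theta)\,\QQ_\alpha^\theta[\Psi Y]
=\LZ_\alpha(\theta)\,\QQ_\alpha^\theta\big[\Psi e^{\tau/8}\,\QQ_\alpha^{\Theta_\tau}[Y]\big]
=\mathbf E_j\big[\Psi\,w_\tau\,\LZ_\alpha(\Theta_\tau)\,\QQ_\alpha^{\Theta_\tau}[Y]\big].
\]
Multiply by $\LM_\alpha$ and sum over $\alpha$.
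\end{proof}

\begin{lemma}\label{lem:touch}
Let $v$ be $C^2$ near $\theta\in\LX$, with $v(\theta)=\LG(\theta)$. If $v\ge\LG$ near $\theta$, then $\LD_jv(\theta)\ge0$ for all $j$. If $v\le\LG$ near $\theta$, then $\LD_jv(\theta)\le0$ for all $j$.
\end{lemma}

\begin{proof}
Suppose that $v\ge\LG$ and $\LD_jv<0$ on a small closed ball centered at $\theta$. Let $\tau>0$ be the minimum of $1$ and the exit time of $\Theta$ from this ball. By~\eqref{eq:mean} with $\Psi=1$ and by~\eqref{eq:Ito},
\[
\LG(\theta)=\mathbf E_j[w_\tau\LG(\Theta_\tau)]\le\mathbf E_j[w_\tau v(\Theta_\tau)]<v(\theta),
\]
a contradiction. For the second claim, reverse the inequalities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:BPZ}]
\emph{Smoothness and the equations.} We have
\[
\LD:=\sum_j\LD_j=\frac\kappa2\Delta+b\cdot\nabla+V,
\]
with $b$ and $V$ smooth on $\LX$. Fix $\theta^0\in\LX$ and let $\psi(\theta)=1-K|\theta-\theta^0|^2$, with $K$ so large that $\LD\psi(\theta^0)<0$. Choose an open ball $U$ around $\theta^0$, with $\overline U\subset\LX$, such that $\psi>0$ and $\LD\psi<0$ on $\overline U$.

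The operator $f\mapsto\psi^{-1}\LD(\psi f)$ is uniformly elliptic on $\overline U$, with smooth coefficients and negative zeroth-order coefficient. Its Dirichlet problem with continuous boundary data therefore has a solution which is smooth in $U$~\cite[Theorems~6.13 and~6.17]{GT01}. Multiplying by $\psi$, we obtain $v\in C^\infty(U)\cap C(\overline U)$ with
\[
\LD v=0\ \text{ in }U,\qquad v=\LG\ \text{ on }\partial U.
\]
Let $m=\max_{\overline U}(\LG-v)/\psi$. If $m>0$, the maximum is attained at a point of $U$, where $v+m\psi$ touches $\LG$ from above. Summing Lemma~\ref{lem:touch} over $j$ gives $m\LD\psi\ge0$ at that point, which is false. So $\LG\le v$, and the same argument with the minimum gives $\LG\ge v$. Thus $\LG$ is smooth. Lemma~\ref{lem:touch} with $v=\LG$ now gives $\LD_j\LG=0$ for each $j$.

\emph{Positivity.} Let $\theta'=(\theta_2,\ldots,\theta_{2N},\theta_1+2\pi)$. The measures $\nu_\theta$ and $\nu_{\theta'}$ are positive combinations of the same laws. The wired cycles for the two labelings add up to the unit circle, so at least one of them winds around $0$. Hence $\LG(\theta)+\LG(\theta')>0$. A nonnegative solution of $\LD\LG=0$ on the connected set $\LX$ which is not identically zero is positive, by the strong maximum principle~\cite[Theorem~3.5]{GT01} applied to $\LD-V^+$.

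\emph{The driving function.} Let $M_t=w_t\LG(\Theta_t)/\LG(\theta)$ and let $\tau$ be local. By~\eqref{eq:mean}, the law of $\eta_j[0,\tau]$ under $Y\nu_\theta/\LG(\theta)$ is that of radial $\SLE_\kappa$ weighted by $M_\tau$. By~\eqref{eq:Ito},
\[
\ud M_t=\sqrt\kappa\,M_t\,(\partial_j\log\LG)(\Theta_t)\,\ud B_t.
\]
Girsanov's theorem gives~\eqref{eq:SDE} up to time $\tau$. Let $\tau\uparrow T$.
\end{proof}

\section{FK-Ising model and proof of Theorem~\ref{thm:main}}\label{sec:FK}

Section~\ref{sec:preFK} lists the lattice results we quote. Section~\ref{sec:cond} proves convergence under the conditioning together with finiteness of $\LG$. Section~\ref{sec:end} deduces continuity of $\LG$ and concludes.

\subsection{Preliminaries on the FK-Ising model}\label{sec:preFK}

We use the FKG inequality, the domain Markov property and the comparison of boundary conditions~\cite{Gri06}. They imply that $\pi^\delta(D,v)$ is decreasing in $D$.

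We also use the RSW estimate~\cite{DHN11}: a rectangle is crossed by an open path with probability bounded below in terms of its aspect ratio, whatever the configuration outside it. By FKG, the same holds for an open circuit in a square annulus of given aspect ratio.

Finally, the limit without conditioning is known. Write $\hat\bet^\delta=\varphi_\delta(\bet^\delta)$.

\begin{proposition}[{\cite[Proposition~1.4]{BPW21} and \cite[Theorem~1.8]{FPW24}}]\label{prop:uncond}
Under $\PP^\delta$, the interfaces form the pairing $\alpha$ with probability tending to $\LM_\alpha\LZ_\alpha(\theta)/\LF(\theta)$. Given this pairing, the law of $\hat\bet^\delta$ tends to $\QQ^\theta_\alpha$. Thus the law of $\hat\bet^\delta$ tends to $\PP:=\nu_\theta/\LF(\theta)$.
\end{proposition}

\subsection{Convergence under the conditioning}\label{sec:cond}

Put $c_\delta=\CR(\Omega;z)^{-1/8}\,\pi^\delta(\U^\delta,0)$, and write $\E^\delta$ and $\E$ for expectation under $\PP^\delta$ and $\PP$.

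\begin{proposition}\label{prop:cond}
The expectation $\E[Y]=\LG(\theta)/\LF(\theta)$ is finite. For every bounded continuous function $f$ of the curves,
\begin{equation}\label{eq:cond}
c_\delta^{-1}\,\E^\delta\big[f(\hat\bet^\delta)\one_{\LA^\delta}\big]\longrightarrow\E[fY].
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi_\eps(\bet)=\min\{1,(\dist(0,\bet)/\eps-1)^+\}$. This function is continuous. It vanishes when $\dist(0,\bet)\le\eps$, equals $1$ when $\dist(0,\bet)\ge2\eps$, and increases as $\eps\downarrow0$.

\emph{Step 1: interfaces away from $z$.} We claim that, for fixed $\eps$,
\begin{equation}\label{eq:cutoff}
c_\delta^{-1}\,\E^\delta\big[(f\chi_\eps)(\hat\bet^\delta)\one_{\LA^\delta}\big]\longrightarrow\E[f\chi_\eps Y].
\end{equation}

Condition on $\bet^\delta$, and suppose that $\chi_\eps(\hat\bet^\delta)>0$ and that $\delta$ is small. The interfaces cut $\Omega^\delta$ into regions bordered by wired arcs and regions bordered by free arcs. The point $z^\delta$ lies in a region of the first kind exactly when $\hat\bet^\delta\in\LW$. If it does not, then $\LA^\delta$ fails, because open paths do not cross interfaces. If it does, then the wired arcs and the open paths which line the interfaces enclose a lattice domain $D^\delta\ni z^\delta$. The configuration in $D^\delta$ has the wired law, and $\partial D^\delta$ is connected to a wired arc. Therefore
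\begin{equation}\label{eq:Markov}
\PP^\delta[\LA^\delta\mid\bet^\delta]=\one_{\LW}(\hat\bet^\delta)\,\pi^\delta(D^\delta,z^\delta).
\end{equation}
By Koebe's theorem, $D^\delta$ contains a lattice square centered at $z^\delta$ whose side is deterministic and of order $\eps$. By monotonicity and Lemma~\ref{lem:ratio} for these squares, \eqref{eq:Markov} is at most $C(\eps)c_\delta$.

By Proposition~\ref{prop:uncond} and Skorokhod's theorem, we may assume that $\hat\bet^\delta\to\bet\sim\PP$ almost surely. Since $0\notin\bet$, the winding numbers of the wired cycles eventually agree. On $\LW$, let $D$ be the preimage under $\varphi$ of the component of $0$ in $\U\setminus\bet$. Then $D^\delta\to D$ in the Carath\'eodory sense. Indeed, a connected compact neighborhood of $z$ in $D$ eventually stays at a fixed distance from $\bet^\delta\cup\partial\Omega^\delta$, so it lies in $D^\delta$. On the other hand, each point of $\partial D$ is a limit of points of $\bet^\delta\cup\partial\Omega^\delta$, and these lie outside $D^\delta$.

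As $\CR(D;z)=\CR(\Omega;z)\,\CR(\U\setminus\bet;0)$, Lemma~\ref{lem:ratio} shows that~\eqref{eq:Markov}, divided by $c_\delta$, tends to $Y(\bet)$. Bounded convergence gives~\eqref{eq:cutoff}, with a finite limit.

\emph{Step 2: removing the cutoff.} Let $O$ be the event that an open circuit in $\varphi_\delta^{-1}(\frac12\U)$ surrounds $\varphi_\delta^{-1}(2\eps\U)$. By RSW in dyadic annuli, $\PP^\delta[O^c]\le s(\eps)$ for all small $\delta$, where $s(\eps)\to0$ as $\eps\to0$. Interfaces cannot cross the circuit, so $\chi_\eps(\hat\bet^\delta)=1$ on $O$. Both $O$ and $\LA^\delta$ are increasing, so FKG gives
\begin{equation}\label{eq:FKG}
\E^\delta\big[(1-\chi_\eps(\hat\bet^\delta))\one_{\LA^\delta}\big]\le\PP^\delta[O^c\cap\LA^\delta]\le s(\eps)\,\PP^\delta[\LA^\delta].
\end{equation}
Let $a_\delta=\PP^\delta[\LA^\delta]/c_\delta$, and take $\eps$ so small that $s(\eps)<1$. From~\eqref{eq:FKG} and~\eqref{eq:cutoff} with $f=1$,
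\[
(1-s(\eps))\limsup_{\delta\to0}a_\delta\le\E[\chi_\eps Y]\le\liminf_{\delta\to0}a_\delta .
\]
The first inequality, for a single $\eps$, shows that $\limsup a_\delta<\infty$. The second, with monotone convergence, then shows that $\E[Y]<\infty$. Finally, replacing $f$ by $f\chi_\eps$ changes the left side of~\eqref{eq:cond} by at most $\|f\|_\infty s(\eps)a_\delta$, and the right side by at most $\|f\|_\infty\E[(1-\chi_\eps)Y]$. Letting $\delta\to0$ and then $\eps\to0$ proves~\eqref{eq:cond}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:cond}, the function $u=\LG/\LF$ is finite. Moreover, $u(\theta)$ is the limit of $\PP^\delta[\LA^\delta]/\pi^\delta(\U^\delta,0)$ along \emph{every} approximation of $(\U;e^{\ii\theta_1},\ldots,e^{\ii\theta_{2N}};0)$. This forces $u$ to be continuous.

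To see this, let $\theta^n\to\theta$ in $\LX$. For each $n$, choose a discrete polygon of mesh $\delta_n<1/n$, with interior point $0$, whose boundary curve and marked points are uniformly within $1/n$ of the unit circle and the points $e^{\ii\theta^n_j}$, and for which
\[
\big|\PP^{\delta_n}[\LA^{\delta_n}]/\pi^{\delta_n}(\U^{\delta_n},0)-u(\theta^n)\big|\le1/n .
\]
These polygons converge in the close-Carath\'eodory sense to the disc marked by $\theta$. Hence $u(\theta^n)\to u(\theta)$.

So $\LG=u\LF$ is finite and continuous, and Proposition~\ref{prop:BPZ} applies. It gives the assertions about $\LG$, and in particular $\E[Y]>0$. Dividing~\eqref{eq:cond} by the same statement for $f=1$ yields
\[
\E^\delta\big[f(\hat\bet^\delta)\mid\LA^\delta\big]\longrightarrow\nu_\theta[fY]/\LG(\theta).
\]
Thus the conditioned interfaces converge jointly, with limit law $Y\nu_\theta/\LG(\theta)$. Proposition~\ref{prop:BPZ} identifies the driving function of each of them.
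\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:ratio}}\label{app:ratio}

We first show that, once the boundary cluster is close to a vertex, its chance of reaching that vertex hardly depends on the domain (Lemma~\ref{lem:contract}). The chance of coming close is then computed from CLE.

Rescale the mesh to $1$, translate the marked vertex to $0$, and put $\Lambda_n=[-n,n]^2$. Consider FK-Ising measures $\mu$ on a finite set $E$ of edges, with boundary condition induced by a fixed configuration outside $E$ that has finitely many closed edges. We regard $\mu$ as a measure on configurations of $\Z^2$. A wired domain is the case where all outside edges are open. Let $A=\{0\lra\infty\}$, and let $\MM_n$ be the set of such measures for which $E$ contains all edges of $\Lambda_n$ and $\mu[A]>0$.

On $A$, no loop of the loop representation surrounds $0$, and we set $R=0$. Otherwise, let $R$ be the conformal radius at $0$ of the interior of the outermost loop around $0$. This loop lines the face of the infinite cluster which contains $0$. So $R$ is determined by that face, and it decreases when edges are opened. The distance from $0$ to the loop is at most $R$. Hence the event $A_m=\{R\le m\}$ is increasing, and
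\[
A\subset A_m\subset\{\Lambda_{m+1}\lra\infty\}.
\]

We write $\asymp$ for equality up to universal positive factors. We use the standard mixing consequence of RSW: if $H$ depends only on the edges of $\Lambda_k$, then its probabilities under any two boundary conditions on $\Lambda_{2k}$ agree up to such a factor; see~\cite[Theorem~5]{DST17} and~\cite[Section~2]{DMT21}.

\begin{lemma}\label{lem:contract}
There are $C,\beta>0$ such that, for all $m\ge1$, $n\ge24m$ and $\mu,\mu'\in\MM_n$,
\[
\mu[A\mid A_m]\le\big(1+C(m/n)^\beta\big)\,\mu'[A\mid A_m].
\]
\end{lemma}

\begin{proof}
Let $I_n$ be the smallest closed interval containing $\mu[A\mid A_m]$ for all $\mu\in\MM_n$. These intervals decrease with $n$. We show that, for integers $n\ge m+1$ and universal $C$ and $c\in(0,1)$,
\begin{equation}\label{eq:contract}
|I_{8n}|\le C\min I_{8n}\qquad\text{and}\qquad|I_{8n}|\le(1-c)\,|I_n|.
\end{equation}
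The lemma follows by using the first bound at $n=\lceil m\rceil+1$ and iterating the second.

Let $\mu\in\MM_{8n}$. Let $\Gamma$ be the outermost open circuit around $0$ in $\Lambda_{2n}\setminus\Lambda_n$, if there is one. For a circuit $\gamma$, put
\[
H_\gamma=\{\Gamma=\gamma,\ \gamma\lra\infty\},\qquad
H'_\gamma=\{\Gamma=\gamma,\ \gamma\lra\partial\Lambda_{3n}\}\cap\{\Lambda_{6n}\lra\infty\}.
\]
Let $J$ be the event that $\Lambda_{3n}\setminus\Lambda_{2n}$ and $\Lambda_{7n}\setminus\Lambda_{6n}$ contain open circuits around $0$ which are joined by an open path. Then $H'_\gamma\cap J\subset H_\gamma\subset H'_\gamma$. Given the edges of $\Lambda_{2n}$, both $H'_\gamma$ and $J$ are increasing, and the probability of $J$ is bounded below by RSW. So FKG gives $\mu[H_\gamma]\asymp\mu[H'_\gamma]$, and mixing then gives
\begin{equation}\label{eq:factor}
\mu[H_\gamma]\asymp k(\gamma)\,\mu[\Lambda_{6n}\lra\infty].
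\end{equation}
Here $k(\gamma)$ is the probability of $\{\Gamma=\gamma,\ \gamma\lra\partial\Lambda_{3n}\}$ in the wired box $\Lambda_{6n}$. It does not depend on $\mu$.

Let $\mu_\gamma\in\MM_n$ be the wired measure inside $\gamma$, and let $X$ be $A$ or $A_m$. The event $H_\gamma$ does not depend on the edges inside $\gamma$, and on $H_\gamma$ these edges determine $R$. Hence $\mu[X\mid H_\gamma]=\mu_\gamma[X]$. If $X$ occurs and $\Gamma$ exists, then $\Gamma\lra\infty$. By FKG, RSW and~\eqref{eq:factor},
\begin{equation}\label{eq:sum}
\mu[X]\asymp\mu[X,\ \Gamma\text{ exists}]=\sum_\gamma\mu[H_\gamma]\,\mu_\gamma[X]\asymp S(X)\,\mu[\Lambda_{6n}\lra\infty],
\end{equation}
where $S(X)=\sum_\gamma k(\gamma)\mu_\gamma[X]$. Thus $\mu[A\mid A_m]\asymp S(A)/S(A_m)$, which gives the first bound in~\eqref{eq:contract}.

By~\eqref{eq:factor} and~\eqref{eq:sum}, we also have
\[
\mu[H_\gamma\mid A_m]\ge c\,\lambda(\gamma),\qquad\text{where }\lambda(\gamma)=k(\gamma)\mu_\gamma[A_m]/S(A_m).
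\]
The weights $\lambda(\gamma)$ sum to $1$ and do not depend on $\mu$. Decompose $\mu[A\mid A_m]$ over the events $H_\gamma$ and the complement of their union. Each event $H$ of this partition depends only on edges outside $\Lambda_n$. By the domain Markov property, $\mu[A\mid A_m\cap H]$ lies in $I_n$ whenever it is defined, and for $H=H_\gamma$ it equals $\mu_\gamma[A\mid A_m]$. Therefore
\[
\mu[A\mid A_m]\in c\sum_\gamma\lambda(\gamma)\,\mu_\gamma[A\mid A_m]+(1-c)\,I_n .
\]
The right side does not depend on $\mu$, which gives the second bound.
\end{proof}

\begin{proposition}\label{prop:CLE}
\textnormal{(i) \cite[Theorem~1.1]{KS16}, see also~\cite{KS19}.} Let lattice domains $(D^\delta,z^\delta)$ converge in the Carath\'eodory sense, and map them conformally onto $(\U,0)$. The images of the loops of the wired FK-Ising model converge in law to the nested $\CLE_{16/3}$ in $\U$. The topology is that of the Hausdorff distance between collections of loops induced by the uniform distance between loops.

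\textnormal{(ii) \cite[Theorem~1]{SSW09}.} If $L$ is the outermost loop of this CLE around $0$, then $-\log\CR(\U\setminus L;0)$ has density
\[
\frac{2\sqrt2}{3\pi}\sum_{k\ge0}(-1)^k\big(k+\tfrac12\big)\exp\Big(-\tfrac23\big((k+\tfrac12)^2-\tfrac1{16}\big)x\Big),\qquad x>0.
\]
In particular, the distribution function $P$ of $\CR(\U\setminus L;0)$ is continuous, and $P(s)\sim C_0s^{1/8}$ as $s\to0$ for some $C_0>0$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
For a loop $L$ in $\overline\U$, put $\rho(L)=\CR(\U\setminus L;0)$ if $L$ winds around $0$, and $\rho(L)=0$ otherwise. This function is uniformly continuous. Indeed, suppose that the distance between $L_k$ and $L_k'$ tends to $0$. Along a subsequence, their traces have a common Hausdorff limit. If it contains $0$, then both values of $\rho$ tend to $0$ by Koebe's theorem. If not, the winding numbers eventually agree and the components of $0$ have the same kernel, so again $\rho(L_k)-\rho(L'_k)\to0$.

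The conformal radius of the outermost loop around $0$ is $\sup_L\rho(L)$, so it is a continuous function of the collection of loops. Let $\mu$ and $\mu'$ be the wired measures of $(D^\delta,z^\delta)$ and $(\U^\delta,0)$, rescaled and translated as above, and take $m=\eps/\delta$. Since $A\subset A_m$,
\[
\frac{\pi^\delta(D^\delta,z^\delta)}{\pi^\delta(\U^\delta,0)}
=\frac{\mu[A_m]}{\mu'[A_m]}\cdot\frac{\mu[A\mid A_m]}{\mu'[A\mid A_m]}.
\]
By Proposition~\ref{prop:CLE} and $\CR(D^\delta;z^\delta)\to\CR(D;z)$, the first factor tends to $P(\eps/\CR(D;z))/P(\eps)$ as $\delta\to0$. Both measures belong to $\MM_n$ for some $n$ of order $1/\delta$. So Lemma~\ref{lem:contract} shows that the second factor is $1+O(\eps^\beta)$, uniformly for small $\delta$. Letting $\eps\to0$ and using $P(s)\sim C_0s^{1/8}$ gives the limit $\CR(D;z)^{-1/8}$.
\end{proof}

\end{document}
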